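# Exact amplitude for relativistic Aharonov–Bohm–Coulomb scattering in two dimensions at arbitrary charge and flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partial wave series for a Dirac particle in Aharonov–Bohm and Coulomb potentials in two dimensions is summed exactly, for arbitrary charge and flux and for every rotationally invariant self-adjoint boundary condition. The amplitude reduces to finitely many partial waves and one exponentially convergent integral. Its forward singularity is given to all orders by a finite Bessel integral, which is unchanged by a finite core and yields a small-angle expansion converging at all angles. For nonzero charge, neither the amplitude nor the cross section satisfies a linear differential equation with meromorphic coefficients, so exact closed forms of hypergeometric type do not exist. The cross section at one energy determines the amplitude and the sign of the charge. The known approximate formula for half-integer flux is shown to fail at relativistic velocities and is corrected.

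PACS numbers: 03.65.Pm; 03.65.Nk; 11.80.Et

Keywords: Relativistic scattering; Aharonov–Bohm–Coulomb interaction; Two dimensions; Exact amplitude

---

Lin [1], extending his work on the pure Coulomb field [2], obtained the amplitude for a Dirac particle in Aharonov–Bohm (AB) and Coulomb potentials as a partial wave series. He summed it approximately when the Coulomb coupling is weak and the flux is an integer or a half integer. Khalilov [3] later treated general flux with a quasiclassical approximation for the Coulomb part. Exact phase shifts at zero flux have been applied to transport in graphene [4], and the self-adjoint extensions of the radial problem are well understood [5–7]. These works give exact results for individual partial waves, but to our knowledge the planar series has not been summed exactly. The closest work is in three dimensions without flux, where Gluckstern and Lin [8] studied the analytic structure of the Mott amplitude and obtained a double integral by the Sommerfeld–Watson transformation.

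Here both restrictions of Ref. [1] are removed, and the finite size of the scatterer is also allowed for. The exact amplitude is given by Eq. (8) and its forward singularity by Eqs. (16)–(18). From the latter we prove that no exact closed form of the kind sought in Ref. [1] exists, and that the cross section fixes the amplitude. The half-integer result of Ref. [1] is replaced by Eq. (29).

We use the conventions of Ref. [1]. The equation is

$$
\left[c\,\boldsymbol\alpha\cdot\Big({\bf p}+\frac{q\phi}{2\pi c}\nabla\theta\Big)+\sigma^3\mu c^2-\frac{Zq^2}{r}\right]\psi=E\psi,\qquad \boldsymbol\alpha=(-\sigma^2,\sigma^1), \tag{1}
$$

with $E>\mu c^2>0$. Write $q\phi/2\pi\hbar c=m_0+\nu$, with $m_0$ an integer and $-\frac12<\nu\le\frac12$. Let $k_{1,2}=(E\pm\mu c^2)/\hbar c$, $k=\sqrt{k_1k_2}$ and $\rho=kr$, and let $v$ be the incident velocity. For half-odd-integer $j$ put

$$
\gamma=\frac{Zq^2}{\hbar c},\quad \beta=\frac{\gamma c}{v},\quad \beta'=\beta\sqrt{1-\frac{v^2}{c^2}},\quad \lambda=j+\nu,\quad s=\sqrt{\lambda^2-\gamma^2}. \tag{2}
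$$

Throughout, $\gamma$ is any nonzero real number. The $j$th partial wave has components $\sqrt{k_1/r}\,Fe^{i(j-m_0-1/2)\theta}$ and $\sqrt{k_2/r}\,Ge^{i(j-m_0+1/2)\theta}$, where

$$
\rho F'=\lambda F-(\rho+\beta-\beta')G,\qquad \rho G'=-\lambda G+(\rho+\beta+\beta')F. \tag{3}
$$

In terms of $\Psi_\pm=F\pm iG$ and the confluent hypergeometric function $\Phi$, a solution is [1]

$$
\Psi_+=\rho^se^{i\rho}\Phi(s-i\beta,2s+1,-2i\rho),\qquad
\Psi_-=\frac{s-i\beta}{\lambda+i\beta'}\rho^se^{i\rho}\Phi(s+1-i\beta,2s+1,-2i\rho). \tag{4}
$$

At infinity $\Psi_\pm\simeq C_\pm\exp[\pm i(\rho+\beta\ln2\rho)]$, with

$$
C_+=\frac{C_0e^{-i\pi s/2}}{\Gamma(s+1+i\beta)},\qquad C_-=\frac{C_0e^{i\pi s/2}}{(\lambda+i\beta')\Gamma(s-i\beta)},\qquad C_0=2^{-s}\Gamma(2s+1)e^{-\pi\beta/2}. \tag{5}
$$

The scattering matrix element is $S_j=e^{i\pi j}C_+/C_-$, evaluated on the admissible solution.

If $s^2\ge\frac14$, only the solution (4) with $s>0$ is square integrable at the origin. In the finitely many other channels, a self-adjoint boundary condition selects a real solution of Eq. (3), and hence some $S_j$ of unit modulus [5–7]. We allow any such choice in each of these channels.

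Fix an integer $N>|\gamma|+|\nu|$. For $|j|>N$ we have $s>\frac12$, and $S_j$ is the value of the function

$$
S(j)=\pm e^{\mp i\pi\nu}(\lambda+i\beta')H(\pm\lambda)\quad(\pm{\rm Re}\,\lambda>|\gamma|),\qquad
H(\lambda)=e^{i\pi(\lambda-s)}\frac{\Gamma(s-i\beta)}{\Gamma(s+1+i\beta)}, \tag{6}
$$

where ${\rm Re}\,s>0$. The amplitude and cross section are [1]

$$
f(\theta)=-\frac{ie^{-i(\nu+1/2)\theta}}{\sqrt{2\pi k}}\,T(\theta),\qquad \sigma(\theta)=\frac{|T(\theta)|^2}{2\pi k},\qquad T(\theta)=\sum_jS_je^{i\lambda\theta}. \tag{7}
$$

The sum is defined by inserting $e^{-\eta|\lambda|}$ and letting $\eta\to0^+$. Away from the forward direction this agrees with its sum as a distribution.

We first sum the series by the classical Lindelöf–Watson method. The function $H$ is analytic for ${\rm Re}\,\lambda>|\gamma|$. Since $\lambda-s=\gamma^2/(\lambda+s)$, Stirling's formula shows that $S(j)$ is bounded for $|{\rm Re}\,j|\ge N$.

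Integrate $S(j)e^{ij\theta\mp\eta\lambda}/(1+e^{2\pi ij})$ upward along ${\rm Re}\,j=\pm N$, with $0<\theta<2\pi$. The integrand decays exponentially in $|{\rm Im}\,j|$, and the factor $e^{\mp\eta\lambda}$ allows each contour to be closed outward. The kernel has residue $-1/2\pi i$ at each half-odd integer. Thus the right integral gives the sum over $j>N$, and the left one gives minus the sum over $j<-N$. Dominated convergence as $\eta\to0$ yields

$$
\boxed{f(\theta)=-\frac{ie^{-i\theta/2}}{\sqrt{2\pi k}}\left\{\sum_{|j|<N}S_je^{ij\theta}+\frac i2\int_{-\infty}^{\infty}\frac{S(N+iy)e^{iN\theta}-S(-N+iy)e^{-iN\theta}}{\cosh\pi y}\,e^{(\pi-\theta)y}\,dy\right\}} \tag{8}
$$

for $0<\theta<2\pi$. This is exact for all $\gamma$ and $\nu$, supercritical charges included. The integrand is $O(e^{-|y|\min(\theta,2\pi-\theta)})$. In the whole range $|\gamma|<\frac12$ considered in Ref. [1] one may take $N=1$, which leaves just two partial waves outside the integral.

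The convergence of Eq. (8) slows down near the forward direction, so we next extract the singularity there exactly. Euler's beta integral gives

$$
\frac{\Gamma(s-i\beta)}{\Gamma(s+1+i\beta)}=\frac1{\Gamma(1+2i\beta)}\int_0^\infty e^{-st}w(t)\,dt,\qquad w(t)=\Big(2\sinh\frac t2\Big)^{2i\beta}. \tag{9}
$$

We also use the tabulated Laplace transform (Ref. [9], Sec. 29.3)

$$
e^{\tau(\lambda-s)}=1+\gamma\tau\int_0^\infty e^{-\lambda y}\,\frac{I_1\big(\gamma\sqrt{y(y+2\tau)}\big)}{\sqrt{y(y+2\tau)}}\,dy,\qquad\lambda>|\gamma|. \tag{10}
$$

Both sides are entire in $\tau$, so we may put $\tau=t+i\pi$. Multiply by $e^{-\lambda t}w(t)$, integrate over $t$, and set $x=t+y$. This gives

$$
H(\lambda)=\int_0^\infty\frac{e^{-\lambda x}W(x)}{\Gamma(1+2i\beta)}\,dx,\qquad W(x)=w(x)+\gamma\int_0^xw(t)(t+i\pi)\frac{I_1(\gamma\Omega)}{\Omega}\,dt, \tag{11}
$$

where $\Omega^2=(x-t)(x+t+2\pi i)$. The interchange of integrals is justified by $|\Omega|\le x+\pi$ and $|I_1(z)/z|\le\frac12e^{|z|}$. These bounds also give

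$$
|W(x)-w(x)|\le\tfrac14\gamma^2(x+\pi)^2e^{|\gamma|(x+\pi)}. \tag{12}
$$

Substituting $t=x\xi$ in Eq. (11) shows that $W(x)=x^{2i\beta}V(x)$, where $V$ is analytic for $|x|<2\pi$ and $V(0)=1$.

The tails of the series are now geometric. Put $a_\pm=N+\frac12\pm\nu$, $g_a(x)=e^{-ax}/(1-e^{-x})$ and $D=-i\,d/d\theta+i\beta'$. Then

$$
T(\theta)=\sum_{|j|<N}S_je^{i\lambda\theta}+D\left[e^{-i\pi\nu}\Lambda_{a_+}(i\theta)-e^{i\pi\nu}\Lambda_{a_-}(-i\theta)\right],\qquad
\Lambda_a(z)=\int_0^\infty\frac{W(x)g_a(x-z)}{\Gamma(1+2i\beta)}\,dx. \tag{13}
$$

Indeed, $\Lambda_a(z)=\sum_{n\ge0}H(a+n)e^{(a+n)z}$ for ${\rm Re}\,z<0$, and the integral remains analytic on the imaginary axis away from the points $2\pi in$.

For $|z|<b<2\pi$, with $z$ off the nonnegative real axis,

$$
\int_0^b\frac{x^{2i\beta}\,dx}{x-z}=-\frac{\pi(-z)^{2i\beta}}{\sin2\pi i\beta}+\sum_{n\ge0}\frac{b^{2i\beta-n}z^n}{2i\beta-n}.
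$$

For exponents with real part in $(-1,0)$ this is the usual integral over $(0,\infty)$ minus its expanded tail. It extends to the exponent $2i\beta$ by analytic continuation. Subtracting the pole of $g_a$ in Eq. (13), we obtain

$$
\Lambda_a(z)=\Gamma(-2i\beta)(-z)^{2i\beta}V(z)+R_a(z), \tag{14}
$$

$$
\Gamma(1+2i\beta)R_a(z)=\int_b^\infty W(x)g_a(x-z)\,dx+\int_0^bx^{2i\beta}\Big[V(x)g_a(x-z)-\frac{V(z)}{x-z}\Big]dx+V(z)\sum_{n\ge0}\frac{b^{2i\beta-n}z^n}{2i\beta-n}. \tag{15}
$$

Each term in Eq. (15) is analytic for $|z|<b$. As $b<2\pi$ is arbitrary, $R_a$ is analytic for $|z|<2\pi$.

For real $\theta$ with $0<|\theta|<2\pi$, let $U(\theta)=|\theta|^{2i\beta}V(i\theta)$. By Eq. (11),

$$
\begin{gathered}
U(\theta)=p(\theta)+\int_0^\theta p(\tau)K(\theta,\tau)\,d\tau,\qquad p(\theta)=\Big|2\sin\frac\theta2\Big|^{2i\beta},\\
K(\theta,\tau)=-\gamma(\tau+\pi)\frac{J_1(\gamma Y)}{Y},\qquad Y^2=(\theta+\pi)^2-(\tau+\pi)^2.
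\end{gathered} \tag{16}
$$

The kernel $K$ is entire in both variables. Inserting Eq. (14) into Eq. (13), we find for $0<\pm\theta<2\pi$

$$
T(\theta)=T_\pm(\theta)+B(\theta), \tag{17}
$$

$$
\boxed{T_\pm(\theta)=\Gamma(-2i\beta)\,D\left[e^{\zeta_\pm}U(\theta)-e^{-\zeta_\pm}U(-\theta)\right],\qquad\zeta_\pm=\pm\pi\beta-i\pi\nu.} \tag{18}
$$

Here $B$ is the right side of Eq. (13) with $R_a$ in place of $\Lambda_a$. It is analytic for $|\theta|<2\pi$, and it alone depends on the boundary conditions.

It follows that $T_\pm=|\theta|^{2i\beta}P_\pm(\theta)/\theta$, with $P_\pm$ also analytic for $|\theta|<2\pi$. Every direction has a representative with $|\theta|\le\pi$. Hence *the small-angle expansion converges at all nonforward angles*, faster than any geometric series of ratio greater than $\frac12$.

From $U=|\theta|^{2i\beta}\big[1-\pi\gamma^2\theta/(2+4i\beta)+O(\theta^2)\big]$ we get

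$$
P_\pm=2i\Gamma(1-2i\beta)\sinh\zeta_\pm\left[1+\frac{i\theta}{2\beta}\Big(\beta'+\frac{\pi\gamma^2}2\coth\zeta_\pm\Big)+O(\theta^2)\right]. \tag{19}
$$

With a bar denoting complex conjugation, the cross section as $\theta\to0^\pm$ is therefore

$$
\begin{aligned}
\sigma(\theta)={}&\frac{2\beta(\cosh2\pi\beta-\cos2\pi\nu)}{k\theta^2\sinh2\pi\beta}-\frac{\pi\gamma^2\sin2\pi\nu}{k\theta\sinh2\pi\beta}\\
&+\frac2{\pi k\theta}{\rm Re}\left[i\Gamma(1-2i\beta)\sinh\zeta_\pm\,|\theta|^{2i\beta}\bar B(0)\right]+O(1).
\end{aligned} \tag{20}
$$

No expansion in $\gamma$ has been made. At $\nu=0$ and $\nu=\frac12$ the leading term gives the factors $\tanh\pi\beta$ and $\coth\pi\beta$ of Ref. [1], which are thus exact in the forward limit.

Real solitons have finite size, and we now show that this affects only $B$. Let the potentials be changed for $r<R$ in any rotationally symmetric way, with the enclosed flux and $r$ times the electric potential remaining bounded. The real vector $u=(F,G)^T$ then satisfies $\rho u'=(\lambda\sigma^3+M)u$, where $M$ is real and independent of $j$, and $\|M\|\le C(1+\rho)$. We claim that the new matrix elements obey

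$$
|S_j^{\rm core}-S_j|\le(C'/|\lambda|)^{|\lambda|}\qquad\text{for large }|j|. \tag{21}
$$

Take the real solution that is square integrable at the origin, with or without the core. Put $n=F^2+G^2$, normalized to $n(\infty)=1$, and $y={\rm sgn}(\lambda)(F^2-G^2)$. Choose $\rho_1=\epsilon|\lambda|$, with $\epsilon$ small and fixed. For large $|\lambda|$ and $\rho\le\rho_1$, the radial equation gives

$$\rho y'\ge|\lambda|n\ge|\lambda||y|.$$

A negative value of $y$ would make $|y|$ grow at least as $\rho^{-|\lambda|}$ toward the origin, contrary to square integrability. So $y\ge0$, and

$$
|\lambda|\int_{kR}^{2kR}n\,\frac{d\rho}\rho\le y(2kR)\le(2kR/\rho_1)^{|\lambda|}\,n(\rho_1).
$$

For $\rho\ge\rho_1$ let $\varphi=\arg\Psi_+$. Equation (3) gives $\varphi'=1+O(|\lambda|/\rho)$ and $(\ln n)'=2{\rm Re}[(\lambda+i\beta')e^{-2i\varphi}]/\rho$. Writing $e^{-2i\varphi}=\frac i2(e^{-2i\varphi})'+O(|\lambda|/\rho)$ and integrating by parts, we find $\ln n(\rho_1)=O(\lambda^2/\rho_1)=O(|\lambda|)$.

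Finally, the Wronskian of the solutions with and without the core is constant for $\rho>kR$. Its modulus, read off at infinity, is $\frac12|S_j^{\rm core}-S_j|$. Averaging it over $kR<\rho<2kR$ and applying the Schwarz inequality proves Eq. (21).

The core therefore adds an entire function to $B$. Equations (17)–(20), and the two results that follow, hold with or without a core.

We turn to the question of exact closed forms. Call a function *holonomic* if it is annihilated by a nonzero linear differential operator $L$ whose coefficients are meromorphic in the whole $\theta$ plane. By the standard closure arguments [10], this class contains every finite sum of products of powers, logarithms, Bessel functions and generalized hypergeometric functions whose arguments are algebraic in $\theta$ and $e^{i\theta}$. In particular it contains all the approximate amplitudes of Ref. [1], and the pure AB amplitude. We shall prove:

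*For every $\gamma\ne0$, every flux and every boundary condition or core, neither $f(\theta)$ nor $\sigma(\theta)$ is holonomic.*

Excluding differential equations through the study of singularities is a known strategy [11]. We use the following separation rule. Suppose $L$ annihilates a finite sum $\sum_\kappa|\theta-\theta_0|^{i\kappa}A_\kappa(\theta)$ on one side of $\theta_0$, where the $\kappa$ are real and distinct and the $A_\kappa$ are meromorphic near $\theta_0$. Then $L$ annihilates each term, on both sides of $\theta_0$. The reason is that $L$ preserves the form of each term, and the terms acquire different factors $e^{-2\pi\kappa}$ on continuation around $\theta_0$.

Let $\theta_0$ be $0$ or $2\pi$, let $c_1,c_2$ be any constants, and put $\theta_n=\theta_0+2\pi n$. Define

$$
X_n(\theta)=c_1p(\theta)+\int_{\theta_n}^\theta p(\tau)\mathcal K(\theta,\tau)\,d\tau,\qquad
\mathcal K(\theta,\tau)=K(\theta,\tau)+c_2K(\theta_0-\theta,\theta_0-\tau). \tag{22}
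$$

Near $\theta_n$, the function $X_n$ is $|\theta-\theta_n|^{2i\beta}$ times an analytic function. Also $X_n=X_{n+1}+E_n$, where $E_n(\theta)=\int_{\theta_n}^{\theta_{n+1}}p\,\mathcal K\,d\tau$ is entire.

We first show that the $E_n$, $n\ge0$, are linearly independent. A linear relation among them reads

$$e_1(\theta)+c_2e_2(\theta)=0,$$

where $e_1=\int h(\tau)K(\theta,\tau)\,d\tau$ and $e_2=\int h(\tau)K(\theta_0-\theta,\theta_0-\tau)\,d\tau$. Here $h$ has bounded support in $\tau\ge0$ and is a constant multiple of $p$ on each interval $(\theta_n,\theta_{n+1})$. The function $e_1$ is even about $-\pi$, and $e_2$ is even about $\theta_0+\pi$. The relation makes $e_1$ even about both points, hence periodic. But $e_1\to0$ as $\theta\to\infty$, so $e_1\equiv0$.

Now put $y=\gamma^2(\tau+\pi)^2$, $z=\gamma^2(\theta+\pi)^2$ and $h_n=\int h\,y^n\,dy$. Insert the power series of $J_1(\sqrt{z-y})/\sqrt{z-y}$ in $e_1$ and differentiate $l$ times at $z=0$. This gives

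$$
\sum_{n\ge0}\frac{h_n}{4^n\,n!\,(n+l+1)!}=0,\qquad l=0,1,2,\ldots.
$$

Suppose $h_r$ is the first nonzero moment. Multiply by $(r+l+1)!$ and let $l\to\infty$. The moments grow at most geometrically, so the terms with $n>r$ total $O(1/l)$, and we get $h_r=0$. Thus all moments vanish, and $h=0$ by Weierstrass's theorem. This proves independence.

It follows that $DX_0$ is not holonomic on either side of $\theta_0$. If $LDX_0=0$, separation at $\theta_1$ gives $LDE_0=0$ and $LDX_1=0$. Separation at $\theta_2,\theta_3,\ldots$ then gives $LDE_n=0$ for all $n$. This is impossible, because $LD$ has finite order. We note also that $DE_0\not\equiv0$: otherwise $E_0$ would be a nonzero multiple of $e^{\beta'\theta}$, whereas $E_0\to0$ as $\theta\to\pm\infty$.

By Eq. (18), $T_+$ is a nonzero multiple of $DX_0$, with $\theta_0=0$ and $c_2=e^{-2\zeta_+}$. If $f$ were holonomic, separation at $\theta=0$ in Eq. (17) would make $T_+$ holonomic. This proves the assertion for $f$.

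For $\sigma$ we need the singularity of $B$ at $2\pi$. Let $0<\theta<2\pi$. Equation (7) gives $T(\theta)=-e^{2\pi i\nu}T(\theta-2\pi)$. Moreover $U(\theta-2\pi)=U(-\theta)$. Indeed, by Eq. (16) the difference is an integral over an interval symmetric about $\tau=-\pi$, and the integrand is odd about that point. Equations (17) and (18) then yield

$$
B(\theta)=-e^{2\pi i\nu}B(\theta-2\pi)-\Gamma(-2i\beta)e^{\zeta_+}D\left[U(\theta)-e^{4\pi i\nu}U(2\pi-\theta)\right]. \tag{23}
$$

Up to an entire function, the bracket is the function $X_0$ of Eq. (22) with $\theta_0=2\pi$, $c_2=e^{4\pi i\nu}$ and $c_1=1-c_2$. Call it $\tilde X$. Near $2\pi$, then, $B$ is an analytic function plus a nonzero multiple of $D\tilde X$. As $D\tilde X$ is not holonomic, it is not zero, and so $B\not\equiv0$.

For $0<\pm\theta<2\pi$ we have

$$
2\pi k\sigma=\left(\frac{|P_\pm|^2}{\theta^2}+|B|^2\right)+\frac{|\theta|^{2i\beta}}\theta P_\pm\bar B+\frac{|\theta|^{-2i\beta}}\theta\bar P_\pm B. \tag{24}
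$$

If $\sigma$ were holonomic, separation at $0$ would make $T_+\bar B$ holonomic. Near $2\pi$, $T_+$ is a multiple of $DE_0+DX_1$. The part of $T_+\bar B$ carrying the factor $|\theta-2\pi|^{-2i\beta}$ is therefore a nonzero multiple of $DE_0\cdot\overline{D\tilde X}$, and by separation it would be holonomic too. Dividing by the entire function $DE_0$ and conjugating would make $D\tilde X$ holonomic. This contradiction completes the proof.

Equation (24) has a second consequence:

*At a known energy and mass, $\sigma(\theta)$ on any arc determines $\gamma$ with its sign, $\nu$, and all the $S_j$.*

The idea of using the Coulomb wave as a phase reference comes from Coulomb–nuclear interference [12]. Since $\sigma$ is real analytic on $(0,2\pi)$, its values on an arc determine it on both sides of the forward direction. The three terms of Eq. (24) are then separately determined, and the last two are nonzero because $B\not\equiv0$. This fixes $|\beta|$.

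For each of those two terms, divide its analytic coefficient for $\theta>0$ by that for $\theta<0$. The two ratios are $Q=P_+/P_-$ and $\bar Q$. By Eq. (19),

$$
Q(0)=\frac{e^{2\pi\beta}-e^{2\pi i\nu}}{1-e^{2\pi\beta}e^{2\pi i\nu}},\qquad
\frac{Q'(0)}{Q(0)}=\frac{i\pi\gamma^2\sinh2\pi\beta}{2\beta(\cosh2\pi\beta-\cos2\pi\nu)}. \tag{25}
$$

The second quantity has positive imaginary part for either sign of $\beta$. It therefore distinguishes $Q$ from $\bar Q$ and identifies the term with exponent $2i\beta$. This fixes $\beta$ and $\gamma=\beta v/c$, and then $Q(0)$ fixes $\nu$.

Now $P_\pm$ are known, so Eq. (24) gives $B$, and hence $T$. Two sequences $S_j$ with the same $\gamma$ and $\nu$ differ, by Eq. (21), by the Fourier coefficients of an entire function. That function vanishes on $(0,2\pi)$, so the sequences coincide. The sign of the charge enters through the relativistic term $\gamma^2$ in Eq. (19); the approximate cross sections of Ref. [1] are even in the charge.

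We finally return to point sources and weak coupling. The approximation of Ref. [1] replaces $s$ by $|\lambda|$, which amounts to replacing $W$ by $w$. By Eqs. (12) and (13), the resulting error in the tails is $O(\gamma^2)$, uniformly for bounded $\beta$ and for $\theta$ in a compact subset of $(0,2\pi)$. At $\nu=0$, with the regular solutions chosen for $j=\pm\frac12$, this justifies Eq. (33) of Ref. [1].

At $\nu=\frac12$, however, the channel $j=-\frac12$ has $\lambda=0$ and $s=\pm i\gamma$. Reference [1] averages these two solutions, each of which carries a current through the origin. We impose self-adjointness instead, as in Refs. [5–7]. The admissible real solutions are those with

$$
\sqrt{k_1}F+i\sqrt{k_2}G\simeq\text{real constant}\times e^{i\chi}(r/r_0)^{i\gamma},\qquad r\to0, \tag{26}
$$

where $r_0$ is a fixed length and the real number $\chi$ labels the extension.

Put $t=(\beta-\gamma)/\beta'=\sqrt{(c-v)/(c+v)}$, so that $\sqrt{k_2/k_1}=(1-t)/(1+t)$. The solution (4) with $s=i\gamma$ has $\Psi_+\simeq\rho^{i\gamma}$ and $\Psi_-\simeq-t\rho^{i\gamma}$ at the origin. Hence

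$$\sqrt{k_1}F+i\sqrt{k_2}G\simeq\sqrt{k_1}(1-t)\rho^{i\gamma},\qquad\sqrt{k_1}F-i\sqrt{k_2}G\to0.$$

Multiplying it by $e^{i\chi}(kr_0)^{-i\gamma}$ and adding the complex conjugate solution gives Eq. (26). Equation (5) now yields the exact element

$$
S_{-1/2}=-i\,\frac{\mathcal M}{\bar{\mathcal M}},\qquad
\mathcal M=\frac{e^{i\chi_k+\pi\gamma/2}}{\Gamma(1+i\beta+i\gamma)}-\frac{t\,e^{-i\chi_k-\pi\gamma/2}}{\Gamma(1+i\beta-i\gamma)}, \tag{27}
$$

where $\chi_k=\chi-\gamma\ln2kr_0+\arg\Gamma(1+2i\gamma)$.

In the other channels, the replacement of $s$ by $|\lambda|$ gives $S_j=-i(\lambda+i\beta')\Gamma(|\lambda|-i\beta)/\Gamma(|\lambda|+1+i\beta)$, with $\lambda$ an integer. These are summed by applying $-iD$ to the standard Fourier series

$$
\sum_{n=-\infty}^{\infty}\frac{\Gamma(|n|-i\beta)}{\Gamma(|n|+1+i\beta)}e^{in\theta}=\frac{\sqrt\pi\,\Gamma(-i\beta)}{\Gamma(\frac12+i\beta)}\Big(\sin^2\frac\theta2\Big)^{i\beta}. \tag{28}
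$$

Replacing the $n=0$ term by Eq. (27), we obtain

$$
\boxed{T(\theta)=\frac{\sqrt\pi\,\Gamma(1-i\beta)}{\Gamma(\frac12+i\beta)}\Big(\sin^2\frac\theta2\Big)^{i\beta}\Big(\cot\frac\theta2+\frac{i\beta'}\beta\Big)+\left[S_{-1/2}-\frac{i\beta'}\beta\frac{\Gamma(1-i\beta)}{\Gamma(1+i\beta)}\right]+O(\gamma^2),} \tag{29}
$$

with the same uniformity as above.

The first term alone is Eq. (42) of Ref. [1]. Dropping the square bracket assigns to $S_{-1/2}$ the modulus $\sqrt{1-v^2/c^2}$, which violates conservation of probability. The bracket does vanish when $v/c\to0$ at fixed $\beta$, provided $\sin\chi_k$ stays away from zero, so the nonrelativistic limit is recovered.

At fixed $v$ the bracket is not small. For $\gamma\to0$, Eq. (29) gives $T=\cot(\theta/2)+S_{-1/2}+O(\gamma)$, and Eq. (27) gives $\mathcal M=e^{i\chi_k}-te^{-i\chi_k}+O(\gamma)$. Hence

$$
\sigma(\theta)=\frac1{2\pi k\sin^2(\theta/2)}\left[1+\frac{(v/c)\sin2\chi_k\,\sin\theta}{1-\sqrt{1-v^2/c^2}\,\cos2\chi_k}+O(\gamma)\right]. \tag{30}
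$$

This is an AB cross section with a general boundary condition [13], whose parameter now runs logarithmically with the momentum. In the same limit, Eq. (43) of Ref. [1] has $1-(v^2/c^2)\sin^2(\theta/2)$ in place of the square bracket. It therefore underestimates backscattering by the factor $1-v^2/c^2$ for every boundary condition (26), however small the charge.

To summarize, Eq. (8) gives the relativistic Aharonov–Bohm–Coulomb amplitude for all charges and fluxes. Equation (18) gives its complete forward singularity, which is independent of the boundary conditions and of the core. For nonzero charge, no finite sum of products of hypergeometric functions can represent the amplitude or the cross section exactly. At weak coupling the closed form of Ref. [1] holds for integer flux with an error $O(\gamma^2)$, while for half-integer flux it must be replaced by Eq. (29).

---

[1] Q.-G. Lin, J. Phys. A **33** (2000) 5049; arXiv:quant-ph/0007103.

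[2] Q.-G. Lin, Phys. Lett. A **260** (1999) 17; arXiv:quant-ph/9910044.

[3] V. R. Khalilov, Phys. Rev. A **71** (2005) 012105; arXiv:quant-ph/0406033.

[4] D. S. Novikov, Phys. Rev. B **76** (2007) 245435; arXiv:0706.1391.

[5] K. S. Gupta, A. Samsarov and S. Sen, arXiv:0903.0272.

[6] V. R. Khalilov and K. E. Lee, arXiv:1305.2040.

[7] J. Dereziński and B. Ruba, arXiv:2107.03785.

[8] R. L. Gluckstern and S.-R. Lin, J. Math. Phys. **5** (1964) 1594.

[9] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, New York, 1965).

[10] R. P. Stanley, Eur. J. Combin. **1** (1980) 175.

[11] P. Flajolet, S. Gerhold and B. Salvy, Electron. J. Combin. **17** (2010) R3.

[12] H. A. Bethe, Ann. Phys. (N.Y.) **3** (1958) 190; G. B. West and D. R. Yennie, Phys. Rev. **172** (1968) 1413.

[13] Ph. de Sousa Gerbert, Phys. Rev. D **40** (1989) 1346.
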